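\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal{D}}

\title[Elliptic operators with degenerate thresholds]
{Decay Estimates and Strichartz Estimates of Elliptic Operators with Degenerate Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
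\maketitle

\begin{abstract}
We study $H=P(D)+V$ in $\R^d$, $d\ge1$, where $P$ is any real elliptic polynomial with finitely many critical points, however degenerate, and $V$ decays at a sufficiently fast polynomial rate. With no assumption on the spectrum of $H$, we prove that $H$ has finitely many eigenvalues and that $e^{-itH}P_{ac}$ has a Jensen-Kato expansion of any prescribed order. The local decay is never slower than $1/\log t$, and it is integrable for an open dense set of potentials. For these potentials the decay exponent at the bottom of the continuous spectrum is $1+\dist(1,J)$, where $J$ is the set of real jumping numbers of $P$. Finally, let $\nu$ be the local decay exponent of $H$, capped at $1$. We show that every Strichartz estimate of the free flow with time exponent $q>2/\nu$ holds for $e^{-itH}P_{ac}$, and that none holds with $q<2/\nu$.
\end{abstract}

\tableofcontents

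\section{Introduction}

This paper concerns the long time behaviour of the group generated by
$$H=H_0+V(x),\qquad H_0=P(D),\qquad D=-i\nabla,$$
on $L^2(\R^d)$, $d\ge1$. Here $P$ is a real elliptic polynomial of degree $m\ge2$, and $V$ is a bounded real function with polynomial decay. Our standing hypothesis is that
\begin{equation}\label{finite}
Z=\{\xi\in\R^d:\ \nabla P(\xi)=0\}\quad\text{is a finite set.}
\end{equation}
The numbers in $\Lambda=P(Z)$ are the \emph{thresholds} of $H$. Nothing is assumed about the Hessian of $P$ on $Z$. Thus \eqref{finite} admits every homogeneous elliptic polynomial, the symbol of $\Delta^2-\Delta$, every polynomial in one variable, and anisotropic symbols such as $\xi_1^6+\xi_2^6+\xi_1^2\xi_2^2$.

Decay estimates in weighted $L^2$ spaces are the usual first step towards Strichartz estimates, and hence towards scattering and stability results for nonlinear dispersive equations. For $-\Delta+V$ they go back to Jensen and Kato \cite{JK} and Jensen \cite{J,J1}, who expanded the resolvent at zero. In 1982 Murata \cite{MM} extended this theory to elliptic symbols whose critical points are all nondegenerate. Feng, Soffer and Yao \cite{FSY} took up the basic degenerate symbol $|\xi|^4$. They obtained the rates $t^{-5/4}$ for $d=3$ and $t^{-d/4}$ for $d\ge5$, and global Strichartz estimates for $d\ge5$, assuming that zero is a regular point and that $H$ has no positive eigenvalues. They also discussed the problem of treating other degenerate symbols.

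Since then the powers of the Laplacian have been studied in great detail. See \cite{FSWY} for threshold expansions, \cite{SWY,LSY,EGT,GT} for $\Delta^2+V$ in dimensions one to four, \cite{MY} for Strichartz estimates, and \cite{EG,CSWY1,CSWY2} for wave operators. The operator $\Delta^2-\Delta+V$ is treated in \cite{WY}. The threshold expansions in this literature start from the explicit kernel of the resolvent of $-\Delta$ and proceed by an inversion adapted to each dimension and each type of resonance. A general degenerate symbol has no explicit kernel, and its critical points cannot be classified. To our knowledge no Jensen-Kato theory has been available for it.

A second difficulty is that higher order operators can have embedded eigenvalues even when $V\in C_0^\infty$, see \cite{FSWY}. These are usually excluded by assumption. Agmon's theory \cite{Agmon} shows that they can accumulate only at thresholds, but does not decide whether they do.

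Our first result is a \emph{Jensen-Kato type decay estimate} which needs neither nondegeneracy nor any spectral assumption. As usual, $P_{ac}$ is the projection onto the absolutely continuous subspace of $H$.

\begin{theorem}\label{T1}
Let $P$ satisfy \eqref{finite}. There is an integer $n\ge1$, depending only on $P$, with the following property. For every integer $L\ge d+2$ there is $s_0=s_0(P,L)$ such that, if
$$s\ge s_0,\qquad W=\la x\ra^{-s},\qquad |V|\lesssim W^2,$$
then the following statements hold.

{\rm(i)} $H$ has no singular continuous spectrum. It has finitely many eigenvalues, counted with multiplicity and including the embedded ones.

{\rm(ii)} In the operator norm of $L^2$, for $t\ge2$,
\begin{equation}\label{mainexp}
We^{-itH}P_{ac}W=\sum_{\tau\in\Lambda}e^{-it\tau}\sum_{\substack{\alpha\in n^{-1}\mathbb Z\\ 0\le\alpha\le L}}t^{-\alpha}\,\Phi_{\tau,\alpha}(t)+O(t^{-L}).
\end{equation}
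Each $\Phi_{\tau,\alpha}$ either vanishes or has a nonzero asymptotic expansion in decreasing integer powers of $\log t$, with bounded operators as coefficients.

{\rm(iii)} $\Phi_{\tau,0}(t)=O(1/\log t)$. In particular
$$\|We^{-itH}P_{ac}W\|\lesssim \frac1{\log(2+|t|)},\qquad t\in\R.$$
\end{theorem}

The rate in (iii) is attained by $-\Delta+V$ in $\R^4$ with a zero resonance \cite{J1}. From now on $L$, $s$, $W$ and $V$ are as in Theorem \ref{T1}. We define the \emph{decay exponent} at a threshold by
$$\nu_\tau(H)=\min\{\alpha:\ \Phi_{\tau,\alpha}\ne0\},\qquad \min\emptyset=\infty.$$
We call $\tau$ \emph{regular} for $H$ if $W(H-z)^{-1}W$ stays bounded as $z\to\tau$ with $\im z>0$. This is the familiar absence of eigenvalues and resonances at $\tau$. We say that $H$ is regular if all thresholds are.

The next theorem computes the decay exponent in the regular case. Suppose that $\tau=\min P$. For a function $F$ put
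\begin{equation}\label{jump}
\theta(F)=\sup\Big\{a:\ \int_{\{P\le\tau+1\}}\frac{|F(\xi)|^2}{(P(\xi)-\tau)^{a}}\,d\xi<\infty\Big\},
\end{equation}
and let $J$ be the set of the numbers $\theta(F)$ as $F$ runs over the nonzero polynomials. These are real jumping numbers of $P-\tau$, cf. Saito \cite{Saito}. The least of them is the real log canonical threshold $\theta(1)$.

\begin{theorem}\label{T2}
{\rm(i)} The potentials for which $H$ is regular form an open dense subset of the real Banach space $W^2L^\infty$. More precisely, $H+gW^2$ is regular for all real $g$ outside a discrete set. If $H$ is regular, then
$$\|We^{-itH}P_{ac}W\|\lesssim\frac1{\la t\ra\log^2(2+|t|)},\qquad \int_\R\|We^{-itH}P_{ac}f\|_{L^2}^2\,dt\lesssim\|f\|_{L^2}^2 .$$

{\rm(ii)} If $\tau$ is regular for $H$ and $\nu_\tau(H_0)>1$, then $\nu_\tau(H)=\nu_\tau(H_0)$. The leading terms of $H$ and $H_0$ at $\tau$ also carry the same power of $\log t$.

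{\rm(iii)} If $\tau=\min P$ is regular for $H$, then
\begin{equation}\label{law}
\nu_\tau(H)=1+\dist(1,J),\qquad\text{whereas}\qquad \nu_\tau(H_0)=\min J .
\end{equation}
\end{theorem}

So the potential reflects each jumping number $\theta<1$ to $2-\theta$, and the smallest resulting number gives the decay. For a positive homogeneous symbol, $J=\{(d+2k)/m:k=0,1,2,\dots\}$. Formula \eqref{law} then gives the exponents $3/2$, $1$ and $d/2$ for the Laplacian in dimensions $1$, $2$ and $d\ge3$. For $\Delta^2$ it gives $5/4$ when $d=1,3$, $1$ when $d=2,4$, and $d/4$ when $d\ge5$, which explains the exponents of \cite{FSY}. For $P=\xi_1^6+\xi_2^6+\xi_1^2\xi_2^2$ in $\R^2$, the Newton polygon gives $J=\{\frac12,\frac56,\frac76,\dots\}$. The free exponent is $1/2$ and the perturbed one is $7/6$.

We turn to \emph{Strichartz estimates}. The perturbative argument of Rodnianski and Schlag \cite{RSch} requires $W$ to be Kato smooth for both $H$ and $H_0$. This fails for $H$ in the presence of resonances. It fails for $H_0$ whenever the free decay is slow, as for $\Delta^2$ in dimensions $d\le3$. In such cases Strichartz estimates have been deduced from pointwise kernel bounds or from $L^p$ bounds of the wave operators. We show that they are governed by a single number,
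$$\nu=\min\big(\{1\}\cup\{\nu_\tau(H):\tau\in\Lambda\}\big).$$
By Theorem \ref{T2}, $\nu=1$ if $H$ is regular.

\begin{theorem}\label{T3}
{\rm(i)} Let $\nu>0$ and $2/\nu<p<\infty$. For $f\in L^2$, the curve $w(t)=e^{itH_0}e^{-itH}P_{ac}f$ has bounded $p$-variation:
$$\sup_{t_0<t_1<\dots<t_N}\ \sum_{i=1}^N\|w(t_i)-w(t_{i-1})\|_{L^2}^p\lesssim\|f\|_{L^2}^p .$$

{\rm(ii)} Let $2/\nu<q<\infty$, and let $\|\cdot\|_X:L^2\to[0,\infty]$ be a lower semicontinuous seminorm, for instance a Lebesgue, Sobolev or Besov norm. If
$\|e^{-itH_0}f\|_{L^q(\R;X)}\lesssim\|f\|_{L^2}$ for all $f$, then
$$\|e^{-itH}P_{ac}f\|_{L^q(\R;X)}\lesssim\|f\|_{L^2}.$$

{\rm(iii)} Conversely, if $\|e^{-itH}P_{ac}f\|_{L^q_tL^r_x}\lesssim\|f\|_{L^2}$ for some $2\le q<\infty$ and $2\le r\le\infty$, then $q\nu\ge2$.
\end{theorem}

For example, let $H=\Delta^2+V$ be regular, in any dimension and possibly with embedded eigenvalues. Then the free estimates of \cite{KPV,Pau} give
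$$\big\||D|^{2/q}e^{-itH}P_{ac}f\big\|_{L^q_tL^r_x}\lesssim\|f\|_{L^2},\qquad \frac2q+\frac dr=\frac d2,\quad 2<q<\infty,\ r<\infty.$$
The corresponding retarded estimates follow from the Christ-Kiselev lemma \cite{CK}. Ginibre's argument (see \cite{FSY}) also becomes available for general symbols.

\begin{corollary}\label{C4}
Let $H$ be regular and $1<\gamma\le L$. If $\|e^{-itH_0}\|_{L^1\cap L^2\to L^2+L^\infty}\lesssim\la t\ra^{-\gamma}$, then the same bound holds for $e^{-itH}P_{ac}$.
\end{corollary}

The proof of Theorem \ref{T1} starts from the asymptotics of oscillatory integrals with analytic phase \cite{Mal,AGV}, which rest on resolution of singularities. Hypothesis \eqref{finite} makes the singular coefficients finite rank operators, so the inversion of the resolvent reduces to that of one matrix. Its entries lie in a field of power-logarithmic series, and the bound $\|(H-z)^{-1}\|\le1/\im z$ controls the order of its inverse. Expansions with rational functions of $\log z$ appear in Vainberg \cite{Vai}, and M\"uller and Strohmaier \cite{MS} developed a Fredholm theory over fields of such series. The resolvent bound was used by Jensen and Nenciu \cite{JN} to terminate their iteration. The main new arguments are the variational proof of \eqref{law} and the proof of Theorem \ref{T3}. The latter combines the identity $V=H-H_0$ with a Harnack type inequality for the two spectral densities. The passage from $p$-variation to Strichartz estimates is due to Koch and Tataru \cite{KoTa}.

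\begin{remark}\rm
Hypothesis \eqref{finite} cannot be dropped. For $d\ge2$ the symbol of $\Delta^2+\Delta$, one of the operators proposed in \cite{FSY}, has its minimum on a sphere. Every nonzero $V\le0$ in $C_0^\infty$ then creates infinitely many eigenvalues \cite{HS}, so Theorem \ref{T1}(i) is false for this operator.

We do not compute $s_0$. For powers of the Laplacian, the papers cited above give explicit decay conditions and also $L^1\to L^\infty$ bounds, which we do not prove. We leave open the endpoint $q=2/\nu$, and a closed formula for $\nu_\tau(H)$ at interior thresholds with $\nu_\tau(H_0)\le1$.
\end{remark}

\textbf{Notations.} Unlabelled norms are those of $L^2$ or of the bounded operators on $L^2$. Implicit constants may depend on $P$, $L$, $s$ and $V$. For small $\ep$, a bound by $\ep^{a-}$ means a bound by $C_\eta\ep^{a-\eta}$ for every $\eta>0$. We write $R(T;z)=(T-z)^{-1}$, and $E$, $E_0$ for the spectral measures of $H$, $H_0$. For an operator $B$ we put $B(f,g)=\la Bf,g\ra$ and $B[f]=B(f,f)$.

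\section{The resolvent $R(H;z)$ of $H=P(D)+V$}

Throughout, $s$ is large in terms of $P$ and $L$ only. Put $U=W^{-2}V\in L^\infty$ and
$$G_0(z)=WR(H_0;z)W,\qquad G(z)=WR(H;z)W,\qquad \im z>0.$$
The second resolvent formula gives
\begin{equation}\label{res}
G=(1+G_0U)^{-1}G_0,\qquad (1+G_0U)^{-1}=1-GU,\qquad (1+UG_0)^{-1}=1-UG.
\end{equation}
The same formulas hold with $H_0+U_1W^2$ in place of $H_0$ and $U-U_1$ in place of $U$. We also have
\begin{equation}\label{apriori}
\|G(z)\|\le 1/\im z .
\end{equation}
All of this remains true for complex $U$, $U_1$ with nonpositive imaginary parts.

\subsection{Power-logarithmic expansions}

Let $\mathbb D=\{z:\im z\ge0,\ 0<|z|\le\delta\}$, with $0\le\arg z\le\pi$. The radius $\delta$ may depend on $V$ and is decreased whenever convenient. We consider operator valued functions which are holomorphic inside $\mathbb D$ and whose first $L$ derivatives are continuous on $\mathbb D$. We write $F=O_L(z^{a-})$ if $\|F^{(k)}(z)\|\lesssim|z|^{a-k-}$ for $0\le k\le L$. The integer $n$ is fixed in Lemma \ref{freeprop}.

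\begin{definition}\rm
A function $F$ has an \emph{expansion of order $a$} if
$$F(z)=\sum_{\beta<a}z^\beta F_\beta(\log z)+O_L(z^{a-}),$$
where the sum is finite, $\beta\in n^{-1}\mathbb Z$, and each $F_\beta$ is an operator valued polynomial divided by a scalar polynomial. The term $z^\beta F_\beta(\log z)$ is a \emph{Taylor term} if $\beta$ is a nonnegative integer and $F_\beta$ is constant.
\end{definition}

We use four elementary rules.
\begin{itemize}
\item[(E1)] A nonzero term is $O_L(z^{\beta-})$. Its norm is comparable to $|z|^\beta|\log z|^k$ for some $k\in\mathbb Z$, uniformly in $\arg z$. Hence the terms are unique, and the size of $F$ on one ray determines the size of its first term.
\item[(E2)] If $F_i$ has an expansion of order $a_i$ with exponents at least $-b_i$, then $F_1F_2$ has one of order $\min(a_1-b_2,a_2-b_1)$.
\item[(E3)] Suppose that $F$ has an expansion of order $a>0$ consisting of an invertible constant and terms with positive exponents. Then so does $F^{-1}$, by the Neumann series.
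\item[(E4)] A quotient of two finite sums of scalar terms, with nonzero denominator, has expansions of every order. To see this, factor out the first term of the denominator and use (E3).
\end{itemize}

\subsection{Asymptotic expansion of the free resolvent}

Let $\chi\in C_0^\infty$ be equal to $1$ near $Z$ and supported in a small neighbourhood of $Z$. Multiplying $1-\chi$ by an inhomogeneous Littlewood-Paley partition of unity, we write $1-\chi=\sum_N\psi_N$ with $N=1,2,4,\dots$. The next lemma is proved in Appendix A1.

\begin{lemma}\label{freeprop}
We have
\begin{equation}\label{nonstat}
\|W\psi_N(D)e^{-itH_0}W\|\lesssim\la N^{m-1}t\ra^{-s}.
\end{equation}
Moreover, there is $n=n(P)$ such that, for each $b$ and all $s$ large in terms of $P$ and $b$,
\begin{equation}\label{freetime}
We^{-itH_0}W=\sum_{\tau\in\Lambda}e^{-it\tau}\sum_{\substack{\alpha\in n^{-1}\mathbb Z\\0<\alpha\le b}}t^{-\alpha}C_{\tau,\alpha}(\log t)+O(t^{-b}),\qquad t\ge1 .
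\end{equation}
Here $C_{\tau,\alpha}$ is a polynomial. Each of its coefficients $C$ has finite rank, and $C[f]$ depends only on finitely many derivatives of $\widehat{Wf}$ at the points of $Z\cap\{P=\tau\}$.
\end{lemma}

\begin{proposition}\label{freeres}
$G_0$ extends to a $C^L$ family of compact operators on $\{\im z\ge0\}\setminus\Lambda$. For each $\lambda_0\in\R$, the function $G_0(\lambda_0+z)$ has an expansion of order $L+6$ with exponents greater than $-1$.

If $\lambda_0\notin\Lambda$, all its terms are Taylor terms. If $\lambda_0=\tau\in\Lambda$, then the term with exponent $\beta$ is, up to a Taylor term, $z^\beta$ times a polynomial in $\log z$ whose coefficients are linear combinations of those of $C_{\tau,\beta+1}$.
\end{proposition}

\begin{proof}
Insert \eqref{freetime}, with $b=L+8$, into
$$G_0(z)=i\int_0^\infty e^{itz}We^{-itH_0}W\,dt.$$
The interval $0\le t\le1$ contributes an entire function. The remainder in \eqref{freetime} contributes a function of class $C^{L+6}$ on the closed half plane. For noninteger $\alpha$,
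$$\int_1^\infty e^{itz}t^{-\alpha}\,dt=\Gamma(1-\alpha)(-iz)^{\alpha-1}-\sum_{k\ge0}\frac{(iz)^k}{k!\,(k+1-\alpha)}.$$
Differentiate this in $\alpha$, and pass to the limit when $\alpha$ is an integer. We find that $\int_1^\infty e^{itz}t^{-\alpha}(\log t)^k\,dt$ is an entire function plus $z^{\alpha-1}$ times a polynomial in $\log z$. Taylor's formula now gives the expansions. Finally, $G_0(z)$ is compact for $\im z>0$, and compactness passes to norm limits.
\end{proof}

\subsection{Asymptotic expansion of $R(H;z)$}

The following theorem treats thresholds, resonances and embedded eigenvalues at the same time.

\begin{theorem}\label{resexp}
Let $U\in L^\infty$ with $\im U\le0$, and let $\lambda_0\in\R$. Then $G(\lambda_0+z)$ extends to $\mathbb D$ and has an expansion of order $L+1$ with exponents at least $-1$. If $\lambda_0\notin\Lambda$, the exponents are integers and the coefficients are constant.

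If $U$ is real, then $E(\{\lambda_0\})$ has finite rank, and the coefficient of $z^{-1}$ is
$$-WE(\{\lambda_0\})W+O(1/\log z).$$
\end{theorem}

\begin{proof}
We take $\lambda_0=0$ and put $a=L+6$.

Step 1: Reduction to a matrix. By Proposition \ref{freeres},
$$G_0(z)=S(z)+C+(\text{terms with positive exponents})+O_L(z^{a-}),$$
where the range of $S(z)$ lies in a fixed finite dimensional space. The operator $C=\lim_{z\to0}(G_0-S)$ is compact. Choose an orthogonal projection $\Pi$ of finite rank with $\Pi S(z)=S(z)$ and $\|(1-\Pi)CU\|<1/2$, and put
$$M=1+(1-\Pi)G_0U,\qquad K=\Pi G_0UM^{-1},\qquad A=(1+K)|_{\operatorname{Ran}\Pi}.$$
By (E3), $M^{-1}$ is bounded and has an expansion of order $a$. By (E2), $K$ and the matrix $A$ have expansions of order $a-1$, with exponents at least $-1$. We have $1+G_0U=(1+K)M$ and $K=\Pi K$. Wherever $A$ is invertible, it follows that $(1+K)^{-1}=1-A^{-1}K$ and
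\begin{equation}\label{Gformula}
G=M^{-1}(G_0-A^{-1}KG_0).
\end{equation}

Step 2: Inversion of the matrix. For $z=i\ep$, \eqref{res} and \eqref{apriori} show that $(1+K)^{-1}=M(1-GU)$ has norm $O(1/\ep)$. Since $1+K$ preserves the finite dimensional space $\operatorname{Ran}\Pi$, we get $\|A(i\ep)^{-1}\|\lesssim1/\ep$.

Let $A_1$ be the finite sum of the terms of $A$, so that $A-A_1=O_L(z^{a-1-})$. Then also $\|A_1(i\ep)^{-1}\|\lesssim1/\ep$. In particular $\det A_1$ is a nonzero finite sum of scalar terms. By Cramer's rule and (E4), $A_1^{-1}$ has expansions of every order. By (E1) its exponents are at least $-1$, whatever the size of the matrix. Thus $A_1^{-1}=O_L(z^{-1-})$ on all of $\mathbb D$, including its real boundary. Therefore $A$ is invertible on $\mathbb D$, and
$$A^{-1}=\big(1+A_1^{-1}(A-A_1)\big)^{-1}A_1^{-1}=A_1^{-1}+O_L(z^{a-3-}).$$

Step 3: Conclusion. By \eqref{Gformula} and (E2), $G$ has an expansion of order $a-5=L+1$. By \eqref{apriori} and (E1), its exponents are at least $-1$, and the coefficient of $z^{-1}$ is bounded as $\log z\to\infty$. If $0\notin\Lambda$, no step produces fractional powers or logarithms.

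Being a bounded rational function, the coefficient of $z^{-1}$ equals a constant plus $O(1/\log z)$. This constant is the norm limit of $i\ep G(i\ep)$. For real $U$ it is $-WE(\{0\})W$, by the spectral theorem. Finally, \eqref{Gformula} shows that $G$ differs from the bounded function $M^{-1}(1-\Pi)G_0$ by an operator of rank at most $\operatorname{rank}\Pi$. The limit has the same rank bound. Since $W$ is injective with dense range, $E(\{0\})$ has finite rank.
\end{proof}

\subsection{High energy estimates and limiting absorption principle}

The high energy bounds are classical, cf. \cite{Agmon}. We include the short proof.

\begin{proposition}\label{high}
For large $|z|$ with $\im z\ge0$, $G$ is of class $C^L$ and
$$\|G^{(k)}(z)\|\lesssim|z|^{-(k+1)(m-1)/m},\qquad 0\le k\le L.$$
\end{proposition}

\begin{proof}
The set $\{|P(\xi)-z|\le|z|/2\}$ meets the supports of boundedly many $\psi_N$, all with $N\approx|z|^{1/m}$. By \eqref{nonstat}, each of them contributes
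$$\lesssim\int_0^\infty t^k\la N^{m-1}t\ra^{-s}dt\lesssim N^{-(k+1)(m-1)}$$
to $G_0^{(k)}(z)$. The remaining frequencies contribute $O(|z|^{-k-1})$. This proves the bound for $G_0$, and shows that $1+G_0U$ is boundedly invertible. For $k\ge1$, \eqref{res} expresses $G^{(k)}$ as a sum of products of bounded factors and of derivatives $G_0^{(k_i)}$ with $k_i\ge1$ and $\sum k_i=k$. The bound follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(i)]
By Theorem \ref{resexp}, $G$ has continuous boundary values in a punctured neighbourhood of every real point. By Proposition \ref{high}, it has them for all large $|\lambda|$. The spectrum of $H$ is absolutely continuous on these sets, because $W$ has dense range. By compactness they cover all but finitely many real points. Each remaining point has an eigenspace of finite dimension, by Theorem \ref{resexp}.
\end{proof}

Now remove the finitely many poles by setting
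$$G_{ac}(z)=WR(H;z)P_{ac}W=G(z)-\sum_{\lambda}\frac{WE(\{\lambda\})W}{\lambda-z}.$$
Near a point $\lambda_0\notin\Lambda$, Theorem \ref{resexp} shows that $G_{ac}(\lambda_0+z)$ is a polynomial plus $O_L(z^{L+1-})$. We have proved the following.

\begin{corollary}\label{LAP}
$G_{ac}$ is of class $C^L$ on $\{\im z\ge0\}\setminus\Lambda$ and satisfies the bounds of Proposition \ref{high}. At each threshold it has an expansion of order $L+1$ with exponents at least $-1$, in which the coefficient of $z^{-1}$ is $O(1/\log z)$.
\end{corollary}

We write $\rho(\lambda)=\pi^{-1}\im G_{ac}(\lambda+i0)\ge0$ for the weighted spectral density of $H$, and $\rho_0$ for that of $H_0$.

\section{Jensen-Kato type decay estimate and local decay estimate}

Each term of the resolvent expansion is converted into a term of \eqref{mainexp} by the next lemma, which is proved in Appendix A2.

\begin{lemma}\label{FT}
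Let $F(z)=z^\beta r(\log z)$ be a term, and let $\phi\in C_0^\infty(\R)$ have small support and equal $1$ near $0$. Put
$$h(t)=\frac1{2\pi i}\int e^{-it\lambda}\phi(\lambda)F(\lambda+i0)\,d\lambda,\qquad c(\beta)=\frac{e^{i\pi\beta/2}}{i\,\Gamma(-\beta)} .$$
Then, as an asymptotic series in powers of $1/\log t$,
\begin{equation}\label{FTeq}
t^{\beta+1}h(t)\sim\sum_{k\ge0}\frac{c^{(k)}(\beta)}{k!}\,r^{(k)}(-\log t),\qquad t\to+\infty .
\end{equation}
\end{lemma}

The zeros of $c$ are simple and lie at $\beta=0,1,2,\dots$. For these $\beta$ the leading part of \eqref{FTeq} is $c'(\beta)r'(-\log t)$. For all other $\beta$ it is $c(\beta)r(-\log t)$. So the series is nonzero unless $F$ is a Taylor term, and in that case $h$ is rapidly decreasing.

\begin{proof}[\bf Proof of Theorem \ref{T1}(ii) and (iii)]
Since $G_{ac}(z)=i\int_0^\infty e^{itz}We^{-itH}P_{ac}W\,dt$, we have for $t>0$, in the sense of distributions,
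$$We^{-itH}P_{ac}W=\frac1{2\pi i}\int e^{-it\lambda}G_{ac}(\lambda+i0)\,d\lambda .$$
For each $\tau\in\Lambda$, subtract from $G_{ac}(\lambda+i0)$ the non-Taylor terms of its expansion at $\tau$, multiplied by $\phi(\lambda-\tau)$. By Corollary \ref{LAP}, what is left is of class $C^L$ on $\R$. Its $L$-th derivative is integrable, because $L\ge3$ and $m\ge2$. It therefore contributes $O(t^{-L})$.

By Lemma \ref{FT}, a subtracted term with exponent $\beta$ contributes $e^{-it\tau}t^{-\alpha}\Phi_{\tau,\alpha}(t)$ with $\alpha=\beta+1$. This is $O(t^{-L})$ if $\alpha>L$, and (ii) follows. For $\beta=-1$ we have $r=O(1/\log z)$, which gives (iii). Negative times follow by taking adjoints.
\end{proof}

The proof shows that \emph{$\nu_\tau(H)-1$ is the exponent of the first non-Taylor term of $G_{ac}$ at $\tau$}, provided this exponent is at most $L-1$. Otherwise $\nu_\tau(H)=\infty$.

For the local decay estimates we recall Kato's computation \cite{Kato}. Let $I$ be a Borel set on which $\rho$ is bounded, and put $\tilde h(\lambda)=\int e^{it\lambda}h(t)\,dt$ for $h\in L^2(\R;L^2)$. The spectral theorem gives
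\begin{equation}\label{kato1}
\Big\|\int e^{itH}E(I)P_{ac}Wh(t)\,dt\Big\|^2=\int_I\rho(\lambda)[\tilde h(\lambda)]\,d\lambda .
\end{equation}
By Plancherel's theorem and duality, for every bounded operator $B$ and $f=E(I)P_{ac}f$,
\begin{equation}\label{kato2}
\int\|BWe^{-itH}f\|^2dt\le2\pi\sup_{\lambda\in I}\|B\rho(\lambda)B^*\|\,\|f\|^2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}(i)]
Suppose that $G$ is bounded near $\Lambda$. If $\|U_1\|_\infty$ is small, then $(1+GU_1)^{-1}G$ is bounded there too. By \eqref{res} this proves openness.

For density, let $Y(z)$ be the weighted resolvent of the dissipative operator $H-iW^2$. Then
$$Y=(1-iG)^{-1}G=i-i(1-iG)^{-1}.$$
Since $\re(1-iG)=1+\im G\ge1$, we have $\|Y\|\le2$ in the upper half plane. By Theorem \ref{resexp} and (E1), $Y$ has a norm limit $Y(\tau)$ at each threshold, and this limit is compact. The weighted resolvent of $H+gW^2$ is $(1+(g+i)Y)^{-1}Y$. It is bounded near $\tau$ whenever $-1/(g+i)$ is not an eigenvalue of $Y(\tau)$. This excludes only a discrete set of $g$.

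If $H$ is regular, the expansions of $G_{ac}$ have no negative exponents, and the coefficient $r$ of $z^0$ is bounded at infinity. Hence $r'(-\log t)=O((\log t)^{-2})$, and Lemma \ref{FT} gives the pointwise decay. Also $\rho$ is bounded on $\R$, so \eqref{kato2} gives the local decay estimate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(ii)]
Since $\nu_\tau(H_0)>1$, $G_0$ is continuous at $\tau$. Since $G$ is bounded near $\tau$, \eqref{res} shows that $1+G_0(\tau)U$ and $1+UG_0(\tau)$ are invertible. So the map $\Psi(T)=(1+TU)^{-1}T$ is analytic near $G_0(\tau)$, and
\begin{equation}\label{Psi}
\Psi(T_1)-\Psi(T_2)=(1+T_1U)^{-1}(T_1-T_2)(1+UT_2)^{-1}.
\end{equation}
Let $z^\beta r(\log z)$ be the first non-Taylor term of $G_0(\tau+z)$, and let $T(z)$ be the sum of the terms before it. Then $\Psi(T(z))$ is holomorphic at $0$. By \eqref{Psi}, the first term of $G(\tau+z)-\Psi(T(z))$ is
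$$z^\beta(1+G_0(\tau)U)^{-1}r(\log z)(1+UG_0(\tau))^{-1}.$$
If $G_0$ has only Taylor terms, the same argument shows that $G$ does too. Finally $G-G_{ac}$ is holomorphic at $\tau$, because $\tau$ is not an eigenvalue. The assertion follows from Lemma \ref{FT}.
\end{proof}

\section{The decay exponent at the bottom of the continuous spectrum}

In this section we prove Theorem \ref{T2}(iii). We normalize $\tau=\min P=0$. For $f\in L^2$ we write $F=\widehat{Wf}$, so that $\|F\|_\infty\lesssim\|f\|$. Every polynomial agrees on the compact set $\{P\le1\}$ with some such $F$.

\subsection{Jumping numbers and the free resolvent}

For $k\ge1$ we have
$$G_0^{(k)}(-\ep)[f]=k!\int|F|^2(P+\ep)^{-k-1}d\xi.$$
If $0<a<k+1$, then $\int_0^1\ep^{k-a}(P+\ep)^{-k-1}d\ep\approx P^{-a}$ on $\{P\le1\}$. Hence
\begin{equation}\label{mellin}
\int_0^1\ep^{k-a}G_0^{(k)}(-\ep)[f]\,d\ep<\infty\iff\int_{\{P\le1\}}|F|^2P^{-a}d\xi<\infty .
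\end{equation}

Take $k=d$, and choose $f$ with $F=1$ on $\{P\le1\}$. Then $G_0^{(d)}(-\ep)[f]\approx\|G_0^{(d)}(-\ep)\|$. By Proposition \ref{freeres}, this is $\ep^{\nu_\tau(H_0)-1-d+o(1)}$ if $\nu_\tau(H_0)<d+1$, and it is $O(\ep^{0-})$ otherwise. Also $\theta(1)\le d/2$, since $P$ vanishes at least to second order at a minimum. So \eqref{mellin} gives $\nu_\tau(H_0)=\theta(1)=\min J$.

If $\min J>1$, then \eqref{law} follows from Theorem \ref{T2}(ii). \emph{From now on we assume $\min J\le1$.} Define
$$A_\ep=1+G_0(-\ep),\qquad B_\ep=\ep G_0'(-\ep).$$
Their symbols show that $0\le B_\ep\le A_\ep$ and that $B_{\ep x}\le 2B_\ep$ for $1\le x\le2$. Moreover
\begin{equation}\label{AB}
A_\ep=A_1+\int_\ep^1B_r\,\frac{dr}r .
\end{equation}
Differentiation removes the constant Taylor term of $G_0$, so Proposition \ref{freeres} gives
\begin{equation}\label{Bexp}
B_\ep=\sum_{0<\alpha<2}\ep^{\alpha-1}b_\alpha(\log\ep)+O(\ep^{1-}).
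\end{equation}
The $b_\alpha$ are polynomials with Hermitian coefficients of finite rank. The scalar polynomial $b_\alpha[f]$ depends only on finitely many derivatives of $F$ at the zeros of $P$.

Let $\alpha(f)$ be the least $\alpha$ with $b_\alpha[f]\not\equiv0$, and put $\alpha(f)=2$ if there is none. By \eqref{mellin} with $k=1$, $\alpha(f)=\min(\theta(F),2)$. The finitely many derivatives of $F$ can be matched by a polynomial. Hence the values of $\alpha(f)$ below $2$ are exactly the elements of $J\cap(0,2)$. Put
$$\theta_-=\max\big(J\cap(0,1]\big),\qquad\theta_+=\min\big((J\cap(1,2))\cup\{2\}\big),$$
$$\kappa=\min(1-\theta_-,\theta_+-1)=\dist(1,J)\in[0,1).$$

Consider
$$\cD=\{f:\alpha(f)>1\}=\{f:B_\ep[f]\to0\text{ as }\ep\to0\}.$$
This is a linear space, since $B_\ep\ge0$. It contains the common kernel of the coefficients in \eqref{Bexp}, so it is closed and has finite codimension. For $f\in\cD$ we have $\alpha(f)\ge\theta_+$, and hence
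\begin{equation}\label{onD}
B_\ep[f]\lesssim\ep^{\kappa-}\|f\|^2,\qquad A_0[f]:=\lim_{\ep\downarrow0}A_\ep[f]\lesssim\|f\|^2 .
\end{equation}
For $f\notin\cD$, \eqref{AB} shows that $A_\ep[f]\to\infty$. On $\cD^\perp$ we need a uniform version of this growth.

\begin{lemma}\label{perp}
For $f\in\cD^\perp$, small $\ep$ and $\ep\le r\le1$,
$$\|f\|^2\lesssim\ep^{\kappa-}B_\ep[f],\qquad B_r[f]\lesssim\ep^{0-}(\ep/r)^\kappa B_\ep[f].$$
\end{lemma}

\begin{proof}
Fix a norm $|\cdot|$ on polynomials and put $\mu_r=\sum_{\alpha\le\theta_-}r^{\alpha-1}|b_\alpha[f]|$. A nonzero $f\in\cD^\perp$ has $\alpha(f)\le\theta_-$. Since $\cD^\perp$ is finite dimensional, it follows that $\mu_1\approx\|f\|^2$. By the definition of $\mu_r$ and by \eqref{Bexp},
$$\mu_r\le(\ep/r)^\kappa\mu_\ep,\qquad B_r[f]\lesssim r^{0-}\big(\mu_r+r^{\theta_--1}\|f\|^2\big)\lesssim r^{0-}\mu_r .$$
So it suffices to prove that $\mu_\ep\lesssim\ep^{0-}B_\ep[f]$.

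On $1\le x\le2$, the function
$$\sum_\alpha\ep^{\alpha-1}x^{\alpha-1}b_\alpha(\log\ep+\log x)[f]$$
is bounded in modulus by $2B_\ep[f]+C\ep^{1/2}\|f\|^2$. It belongs to a fixed finite dimensional space, spanned by functions $x^{\alpha-1}(\log x)^i$. All norms on that space are equivalent, and translating a polynomial by $\log\ep$ changes its norm by at most a power of $|\log\ep|$. Hence
$$\mu_\ep\lesssim\ep^{0-}\big(B_\ep[f]+\ep^{1/2}\|f\|^2\big).$$
The last term can be absorbed, because $\|f\|^2\lesssim\mu_1\le\mu_\ep$.
\end{proof}

\subsection{A positive reference potential}

The operators $Q_\ep=A_\ep^{-1}$ lie between $0$ and $1$, and they decrease to a limit $Q_0$ as $\ep\downarrow0$. By monotone convergence of quadratic forms \cite{Simon},
\begin{equation}\label{var}
Q_\ep[h]=\sup_{f\in L^2}\big(2\re\la h,f\ra-A_\ep[f]\big),\qquad
Q_0[h]=\sup_{f\in\cD}\big(2\re\la h,f\ra-A_0[f]\big).
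\end{equation}

\begin{proposition}\label{Qrate}
$\|Q_\ep-Q_0\|=\ep^{\kappa+o(1)}$ as $\ep\downarrow0$.
\end{proposition}

\begin{proof}
Step 1: Lower bound. Take a vector with $\alpha=\theta_-$ and let $h$ be its projection on $\cD^\perp$. The difference lies in $\cD$, so $\alpha(h)=\theta_-$. By \eqref{var}, $Q_0[h]=0$ and
$$Q_\ep[h]\ge\|h\|^4/A_\ep[h]=\ep^{1-\theta_-+o(1)}.$$
If $\theta_+<2$, take also $f\in\cD$ with $\alpha(f)=\theta_+$. Let $h\in\cD$ be defined by $\la h,g\ra=A_0(f,g)$ for $g\in\cD$. Then $Q_0[h]=A_0[f]$, and testing \eqref{var} with $f$ gives
$$Q_\ep[h]-Q_0[h]\ge A_0[f]-A_\ep[f]=\int_0^\ep B_r[f]\,\frac{dr}r=\ep^{\theta_+-1+o(1)} .$$
Together these prove the lower bound.

Step 2: Upper bound. There is nothing to prove if $\kappa=0$, so let $\kappa>0$. By \eqref{AB}, $\ep\,\partial_\ep Q_\ep=Q_\ep B_\ep Q_\ep$. It therefore suffices to show that $B_\ep[Q_\ep h]\lesssim\ep^{\kappa-}$ when $\|h\|=1$.

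Write $Q_\ep h=f+g$ with $f\in\cD$ and $g\in\cD^\perp$. Both have norm at most $1$, and $B_\ep[f]\lesssim\ep^{\kappa-}$ by \eqref{onD}. Pair the equation $A_\ep(f+g)=h$ with $g$. Using \eqref{AB} and the Cauchy-Schwarz inequality for $B_r$, we get
$$B_\ep[g]\le A_\ep[g]=\la h,g\ra-A_\ep(f,g)\lesssim\|g\|+\int_\ep^1B_r[f]^{1/2}B_r[g]^{1/2}\,\frac{dr}r .$$
By \eqref{onD} and Lemma \ref{perp}, the right side is $\lesssim\ep^{\kappa/2-}B_\ep[g]^{1/2}$. Thus $B_\ep[g]\lesssim\ep^{\kappa-}$ as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(iii)]
Let $G_1$ be the weighted resolvent of $H_0+W^2$. By \eqref{res}, $G_1(-\ep)=1-Q_\ep$, which is bounded. By Theorem \ref{resexp} and (E1), $G_1$ is continuous at $0$.

Now regard $H$ as a perturbation of $H_0+W^2$. Since $G$ is bounded near $0$, formulas \eqref{res} and \eqref{Psi} apply with $G_1$ and $U-1$ in place of $G_0$ and $U$. They give
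$$\|G(-\ep)-G(0)\|\approx\|G_1(-\ep)-G_1(0)\|=\ep^{\kappa+o(1)} .$$
So the first nonconstant term of $G$ has exponent $\kappa$. It is not a Taylor term, because $\kappa<1$.Since $G-G_{ac}$ is holomorphic at $0$, we conclude that $\nu_\tau(H)=1+\kappa$.
\end{proof}

\section{$L^p$-type decay estimates: the Ginibre argument}

\begin{proof}[\bf Proof of Corollary \ref{C4}]
Put $\mathcal X=L^1\cap L^2$ and $\mathcal X'=L^2+L^\infty$. Multiplication by $W$ maps $L^2$ to $\mathcal X$ and $\mathcal X'$ to $L^2$. Hence $\|We^{-itH_0}W\|\lesssim\la t\ra^{-\gamma}$. The exponentials $e^{-it\tau}$ are linearly independent, so the leading free term at each threshold is $O(t^{-\gamma})$. By Theorem \ref{T2}(ii),
$$\|We^{-itH}P_{ac}W\|\lesssim\la t\ra^{-\gamma}.$$

No eigenvalue of $H$ is a threshold, so the eigenfunctions lie in every polynomially weighted $L^2$ space \cite[Section 14.5]{Hor}. There are finitely many of them, so $P_{ac}$ is bounded on $\mathcal X$ and on $\mathcal X'$. Now use the two Duhamel formulas
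\begin{align*}
e^{-itH}P_{ac}W&=e^{-itH_0}P_{ac}W-i\int_0^te^{-i(t-t')H_0}WU\,We^{-it'H}P_{ac}W\,dt',\\
e^{-itH}P_{ac}&=P_{ac}e^{-itH_0}-i\int_0^te^{-i(t-t')H}P_{ac}W\,UWe^{-it'H_0}\,dt' .
\end{align*}
Since $\gamma>1$, we have $\la\cdot\ra^{-\gamma}*\la\cdot\ra^{-\gamma}\lesssim\la\cdot\ra^{-\gamma}$. The first formula therefore gives $\|e^{-itH}P_{ac}W\|_{L^2\to\mathcal X'}\lesssim\la t\ra^{-\gamma}$, and the second then gives the corollary.
\end{proof}

\section{Strichartz estimates in all dimensions}

Until the proof of Theorem \ref{T3}(ii) and (iii), we assume $\nu>0$ and fix
$$p>2/\nu,\qquad 2/p<\sigma<\nu,\qquad 0<\sigma_0<1/n.$$
Note that $p>2$. We write $[w]_p$ for the $p$-variation of a curve $w$ in $L^2$. It is the $p$-th root of the supremum in Theorem \ref{T3}(i), and $[w]_p\le[w]_2$.

\subsection{A Harnack type inequality for the spectral density}

For $\tau\in\Lambda$ and an integer $k$, put
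$$I_k=\{\lambda:2^{-k-1}<|\lambda-\tau|\le2^{-k}\},$$
$$\Omega_k=WE(I_k)W+4^{-k},\qquad\Omega^0_k=WE_0(I_k)W+4^{-k}.$$
We take $l_0$ so large that the intervals $|\lambda-\tau|\le2^{-l_0}$ are disjoint, contain no eigenvalue other than $\tau$, and lie in the range of validity of the expansions.

\begin{lemma}\label{harnack}
If $l_0$ is large enough, then for $k\ge j\ge l_0$ and $\lambda\in I_k$ we have, as quadratic forms,
\begin{equation}\label{H1}
\rho(\lambda)\lesssim2^{k-\sigma(k-j)}\,\Omega_j,\qquad\rho_0(\lambda)\lesssim2^{k-\sigma_0(k-j)}\,\Omega_j^0 .
\end{equation}
Moreover,
\begin{equation}\label{H2}
\big\|(\Omega_j^0)^{1/2}\,U\,\Omega_j^{1/2}\big\|\lesssim2^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
We treat $\lambda=\tau+r$ with $r>0$; the other side is the same. For a unit vector $f$ put $\varphi(r)=\rho(\tau+r)[f]\ge0$. All exponents of $G_{ac}$ at $\tau$ are at least $\nu-1$. Take imaginary parts in its expansion and clear the denominators. We obtain a real polynomial $N$, independent of $f$, such that $N(\log r)\ge1$ is nondecreasing as $r\downarrow0$ and
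$$N(\log r)\varphi(r)=\psi(r)+O(r).$$
The error is uniform in $f$. The function $\psi$ lies in a fixed finite dimensional space $\mathcal F$, spanned by the functions $r^{\alpha-1}(\log r)^i$ with $\alpha\in n^{-1}\mathbb Z$, $\nu\le\alpha<3$ and $0\le i\le i_0$.

Since $\sigma<\nu$, equivalence of norms gives
$$|\psi(x)|\lesssim x^{\sigma-1}\int_{1/2}^1|\psi|,\qquad 0<x\le1,\quad\psi\in\mathcal F.$$
The space $\mathcal F$ is invariant under dilations, so we may apply this to $\psi(2^{-j}\cdot)$. For $r\le2^{-j}$ we get
$$N(\log r)\varphi(r)\lesssim(2^jr)^{\sigma-1}2^j\Big(\int_{2^{-j-1}}^{2^{-j}}N(\log r')\varphi(r')\,dr'+4^{-j}\Big).$$
In the integral $N(\log r')\lesssim N(\log r)$. Dividing by $N(\log r)$ and taking $r\approx2^{-k}$ gives the first bound in \eqref{H1}. The second is proved in the same way, since the exponents of $G_0$ are at least $1/n-1$.

For \eqref{H2}, write $\Omega_j=YY^*$ with $Y=(WE(I_j),2^{-j}):L^2\oplus L^2\to L^2$, and likewise $\Omega^0_j=Y_0Y_0^*$. The norm in question is
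$$\|Y_0^*UY\|\lesssim\|E_0(I_j)VE(I_j)\|+2^{-j}.$$
Since $V=(H-\tau)-(H_0-\tau)$, the first term on the right is at most $2^{1-j}$.
\end{proof}

\subsection{Estimates for the $p$-variation}

Let $u(t)=e^{-itH}f$ and $w(t)=e^{itH_0}u(t)$. Then $w'=-ie^{itH_0}W\,UWu$. Suppose that $\rho_0(\lambda)\le\Omega$ for all $\lambda$ in a Borel set $I'$. Apply \eqref{kato1}, for $H_0$, to each interval of a partition and use Plancherel's theorem. This gives
\begin{equation}\label{resonant}
[E_0(I')w]_2^2\le2\pi\int\|\Omega^{1/2}UWu(t)\|^2dt .
\end{equation}
When the spectra of the input and the output are separated, we use the next lemma instead.

\begin{lemma}\label{nonres}
Let $f=E(I)f$ and $\dist(I,I')\ge1/T$. Suppose that $y=E_0(I')Vu$ belongs to $L^2_tL^2_x$. Then
$$[E_0(I')w]_2\lesssim T^{1/2}\|y\|_{L^2_tL^2_x}.$$
If $I$ is contained in an interval of length $\eta$, then also
$$[E_0(I')w]_p\lesssim T^{1-1/p}\eta^{1/2-1/p}\|y\|_{L^2_tL^2_x}.$$
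\end{lemma}

\begin{proof}
The function $v=E_0(I')u$ solves $(i\partial_t-H_0)v=y$. The Fourier transforms in time of $v$ and $y$ are supported in $\overline I$. On that set $\lambda-H_0$ is invertible on the range of $E_0(I')$, with inverse bounded by $T$. Hence $\tilde v(\lambda)=(\lambda-H_0)^{-1}\tilde y(\lambda)$, and $\|v\|_{L^2_tL^2_x}\le T\|y\|_{L^2_tL^2_x}$.

The curve $\Theta=E_0(I')w$ satisfies $\|\Theta(t)\|=\|v(t)\|$ and $\|\Theta'(t)\|=\|y(t)\|$. For $t<t'$ and any $\ell\ge1$,
$$\|\Theta(t')-\Theta(t)\|^\ell\lesssim T^{-1}\int_t^{t'}\|\Theta\|^\ell+T^{\ell-1}\int_t^{t'}\|\Theta'\|^\ell .$$
This is H\"older's inequality if $t'-t\le T$. If $t'-t>T$, it is the Sobolev inequality on the subintervals of length $T$ at the two ends.

Summing over a partition with $\ell=2$ gives the first bound. For the second, take $\ell=p$ and apply Bernstein's inequality $\|\cdot\|_{L^p_t}\lesssim\eta^{1/2-1/p}\|\cdot\|_{L^2_t}$ to $v$ and $y$.
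\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(i)]
Let $f=P_{ac}f$. We split $f$ into finitely many pieces according to the spectrum of $H$.

Step 1: Energies away from the thresholds. Let $f=E(I)f$ with
$$I=\{\lambda:\dist(\lambda,\Lambda)>2^{-l_0-2}\}.$$
The density $\rho$ is bounded on $I$, so $\|Wu\|_{L^2_tL^2_x}\lesssim\|f\|$ by \eqref{kato2}. For $I'=\{\dist(\lambda,\Lambda)\le2^{-l_0-3}\}$, Lemma \ref{nonres} gives $[E_0(I')w]_2\lesssim\|f\|$. On the complement of $I'$ the density $\rho_0$ is bounded, and \eqref{resonant} gives the same bound.

Step 2: Dyadic pieces near a threshold $\tau$. Now let $f=\sum_{k\ge l_0+2}f_k$ with $f_k=E(I_k)f$. Let $u_k$ and $w_k$ be the corresponding curves. For $l\ge l_0$ put $j=\min(k,l)$. By \eqref{kato2}, \eqref{H1} and \eqref{H2},
\begin{equation}\label{key}
\int\|(\Omega_j^0)^{1/2}UWu_k(t)\|^2dt\lesssim2^{k-\sigma(k-j)-2j}\|f_k\|^2 .
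\end{equation}

If $|k-l|\le1$, then $\rho_0\lesssim2^j\Omega_j^0$ on $I_l$. So \eqref{resonant} and \eqref{key} give $[E_0(I_l)w_k]_2\lesssim\|f_k\|$.

Let $|k-l|\ge2$. Integrating \eqref{H1} over $I_l$ gives $WE_0(I_l)W\lesssim2^{-\sigma_0(l-j)}\Omega_j^0$. Together with \eqref{key}, this yields
$$\|E_0(I_l)Vu_k\|_{L^2_tL^2_x}\lesssim2^{\frac k2-j-\frac\sigma2(k-j)-\frac{\sigma_0}2(l-j)}\|f_k\| .$$
Apply Lemma \ref{nonres} with $T\approx2^j$ and $\eta\approx2^{-k}$. We obtain
$$[E_0(I_l)w_k]_p\lesssim2^{-(\frac\sigma2-\frac1p)(k-j)-\frac{\sigma_0}2(l-j)}\|f_k\| .$$
Since $\sigma>2/p$, there is $c>0$ such that in all cases
\begin{equation}\label{offdiag}
[E_0(I_l)w_k]_p\lesssim2^{-c|k-l|}\|f_k\| .
\end{equation}

It remains to consider $I_*=\{|\lambda-\tau|>2^{-l_0}\}$, which contains the other thresholds. By \eqref{H1} with $j=l_0$ and \eqref{kato2}, $\|Vu_k\|_{L^2_tL^2_x}\lesssim2^{k(1-\sigma)/2}\|f_k\|$. Lemma \ref{nonres}, with $T\approx1$, then gives
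\begin{equation}\label{far}
[E_0(I_*)w_k]_p\lesssim2^{-(\frac\sigma2-\frac1p)k}\|f_k\| .
\end{equation}

Step 3: Summation. The projections $E_0(I_*)$ and $E_0(I_l)$, $l\ge l_0$, are orthogonal and sum to the identity. Since $p\ge2$, Minkowski's inequality gives
$$[w]_p^2\le[E_0(I_*)w]_p^2+\sum_{l\ge l_0}[E_0(I_l)w]_p^2 .$$
By \eqref{offdiag}, \eqref{far} and Young's inequality, the right side is $\lesssim\sum_k\|f_k\|^2=\|f\|^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(ii) and (iii)]
For (ii), choose $p$ with $2/\nu<p<q$. We use the embedding $V^p\subset U^q$ of \cite{KoTa}, see also \cite[Section 2]{HHK}. It says that a continuous curve $w$ in $L^2$ with $[w]_p<\infty$ has a limit $w(-\infty)$ and can be written as
$$w=w(-\infty)+\sum_ic_ia_i,\qquad\sum_i|c_i|\lesssim[w]_p .$$
Here each $a_i$ is a step function whose values $\phi_1,\phi_2,\dots$ on consecutive intervals satisfy $\sum_j\|\phi_j\|^q\le1$. Applying the free estimate on each interval gives $\|e^{-itH_0}a_i(t)\|_{L^q(\R;X)}\lesssim1$. Since $e^{-itH}P_{ac}f=e^{-itH_0}w(t)$, part (i) and the lower semicontinuity of $\|\cdot\|_X$ give (ii).

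For (iii), we may assume that $\nu=\nu_\tau(H)<1$ for some $\tau$, since otherwise there is nothing to prove. Multiplication by $W$ maps $L^r$ to $L^2$, so the hypothesis gives
$$\|We^{-itH}P_{ac}f\|_{L^q_tL^2_x}\lesssim\|f\|.$$
For $f=E(I_k)f$ with $k$ large, Bernstein's inequality in time yields $\|Wf\|\lesssim2^{-k/q}\|f\|$. Thus $\|WE(I_k)W\|\lesssim2^{-2k/q}$, and
$$\|G_{ac}(\tau+i\ep)\|\lesssim1+\sum_{k\ge0}\frac{2^{-2k/q}}{2^{-k}+\ep}\lesssim\ep^{2/q-1-}.$$
The first term of $G_{ac}$ at $\tau$ has exponent $\nu-1$. By (E1), $\nu\ge2/q$.
\end{proof}

\section{Appendix}

\noindent{\bf A1: Proof of Lemma \ref{freeprop}}

\begin{proof}
For \eqref{nonstat} we may assume that $T=N^{m-1}|t|\ge1$. By ellipticity and the choice of $\chi$, $|\nabla P|\gtrsim N^{m-1}$ on the support of $\psi_N$. Split each factor $W$ at $|x|=cT$, with $c$ small. Any term containing an outer part has norm $O(T^{-s})$. For $|x|,|y|\le cT$, nonstationary phase bounds the kernel of $\psi_N(D)e^{-itH_0}$ by $C_kN^d(NT)^{-k}$ for every $k$. So the remaining term has Hilbert-Schmidt norm $O(T^{-s})$. This proves \eqref{nonstat}. Summing in $N$, we see that $1-\chi$ contributes $O(t^{-s})$ to \eqref{freetime}.

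For the contribution of $\chi$ we use the following theorem; see \cite{Mal} and \cite[Chapters 6 and 7]{AGV}. \emph{Let $P$ be real analytic and nonconstant near $\xi_0$, and let $\tau=P(\xi_0)$. There are a closed ball $\mathcal B$ centred at $\xi_0$ and an integer $n$ such that, for every smooth $\varphi$ supported in $\mathcal B$,}
$$\mathcal I(t,\varphi):=\int e^{-it(P(\xi)-\tau)}\varphi(\xi)\,d\xi\sim\sum_{j\ge1}\sum_{k=0}^{d-1}c_{j,k}(\varphi)\,t^{-j/n}(\log t)^k,\qquad t\to+\infty .$$
We apply it at each $\xi_0\in Z$, with a common $n$ and with disjoint balls, and we take $\chi$ supported in their union.

Inductively, each $c_{j,k}$ is a pointwise limit of continuous functionals on the Fr\'echet space of smooth functions supported in $\mathcal B$. By the Banach-Steinhaus theorem it is continuous. The same theorem gives an integer $N_b$ such that, for $t\ge1$,
$$\Big|\mathcal I(t,\varphi)-\sum_{j\le nb}\sum_kc_{j,k}(\varphi)t^{-j/n}(\log t)^k\Big|\lesssim t^{-b}\|\varphi\|_{C^{N_b}} .$$
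By nonstationary phase, $c_{j,k}(\varphi)=0$ if $\varphi$ vanishes near $\xi_0$. This is where \eqref{finite} is used. Hence $c_{j,k}$ is a finite linear combination of derivatives of $\delta_{\xi_0}$.

Now let $\varphi(\xi)=\chi(\xi)e^{i\xi\cdot(x-y)}$ on $\mathcal B$. Its $C^{N_b}$ norm is $O(\la x\ra^{N_b}\la y\ra^{N_b})$. For large $s$, the remainder in \eqref{freetime} therefore has Hilbert-Schmidt norm $O(t^{-b})$. The coefficients have kernels of the form $W(x)e^{i\xi_0\cdot(x-y)}\pi(x-y)W(y)$, with $\pi$ a polynomial. These operators have finite rank, and their quadratic forms involve only finitely many derivatives of $\widehat{Wf}$ at $\xi_0$.
\end{proof}

\noindent{\bf A2: Proof of Lemma \ref{FT}}

\begin{proof}
The function $F$ is holomorphic for small $z\ne0$ with $-\pi/2<\arg z<3\pi/2$. Choose $\delta$ with $\phi=1$ on $[-2\delta,2\delta]$. Let $\mathcal C$ be the contour which runs along a ray from $\delta e^{5\pi i/4}$ to the circle $|z|=1/t$, follows this circle clockwise through the upper half plane, and leaves along a ray to $\delta e^{-\pi i/4}$. By Cauchy's theorem, we may replace the segment $[-\delta,\delta]+i0$ by $\mathcal C$ and two arcs of $|z|=\delta$ in the lower half plane.

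Integrate by parts repeatedly on the two arcs and on the adjoining parts of the real axis. The boundary terms at $\pm\delta$ cancel, and those at the lower ends of the arcs are exponentially small. So these pieces contribute $O(t^{-k})$ for every $k$.

On $\mathcal C$ put $z=\zeta/t$. Its contribution is
$$\frac{t^{-\beta-1}}{2\pi i}\int_{t\mathcal C}e^{-i\zeta}\zeta^\beta\,r(\log\zeta-\log t)\,d\zeta,$$
and $|e^{-i\zeta}|\lesssim e^{-|\zeta|/2}$ on $t\mathcal C$. The part $|\zeta|>\sqrt t$ is negligible. On the rest, expand $r$ about $-\log t$ by Taylor's formula. If $r$ has order $k_0$ at infinity, the remainder after $k$ terms is $O(|\log\zeta|^k(\log t)^{k_0-k})$. Finally, Hankel's formula on the infinite contour gives
$$\frac1{2\pi i}\int e^{-i\zeta}\zeta^\beta(\log\zeta)^k\,d\zeta=c^{(k)}(\beta).$$
This proves \eqref{FTeq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa 2 (1975), 151--218.

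\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, Singularities of Differentiable Maps, Vol. II, Birkh\"auser, 1988.

\bibitem{CSWY1} H. Cheng, A. Soffer, Z. Wu and X. Yao, The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low odd dimensions, arXiv:2505.07009.

\bibitem{CSWY2} H. Cheng, A. Soffer, Z. Wu and X. Yao, The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low even dimensions, arXiv:2611.35476.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, A note on endpoint $L^p$-continuity of wave operators for classical and higher order Schr\"odinger operators, arXiv:2207.14264.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, On the fourth order Schr\"odinger equation in three dimensions: dispersive estimates and zero energy resonances, J. Differential Equations 271 (2021), 152--185.

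\bibitem{FSWY} H. Feng, A. Soffer, Z. Wu and X. Yao, Decay estimates for higher-order elliptic operators, Trans. Amer. Math. Soc. 373 (2020), 2805--2859.

\bibitem{FSY} H. Feng, A. Soffer and X. Yao, Decay estimates and Strichartz estimates of fourth-order Schr\"odinger operator, J. Funct. Anal. 274 (2018), 605--658.

\bibitem{GT} W. R. Green and E. Toprak, On the fourth order Schr\"odinger equation in four dimensions: dispersive estimates and zero energy resonances, J. Differential Equations 267 (2019), 1899--1954.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{HS} C. Hainzl and R. Seiringer, Asymptotic behavior of eigenvalues of Schr\"odinger type operators with degenerate kinetic energy, Math. Nachr. 283 (2010), 489--499.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators II, Springer, 1983.

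\bibitem{J} A. Jensen, Spectral properties of Schr\"odinger operators and time-decay of the wave functions. Results in $L^2(\R^m)$, $m\ge5$, Duke Math. J. 47 (1980), 57--80.

\bibitem{J1} A. Jensen, Spectral properties of Schr\"odinger operators and time-decay of the wave functions. Results in $L^2(\R^4)$, J. Math. Anal. Appl. 101 (1984), 397--422.

\bibitem{JK} A. Jensen and T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, Duke Math. J. 46 (1979), 583--611.

\bibitem{JN} A. Jensen and G. Nenciu, A unified approach to resolvent expansions at thresholds, Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

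\bibitem{KoTa} H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005), 217--284.

\bibitem{LSY} P. Li, A. Soffer and X. Yao, Decay estimates for fourth-order Schr\"odinger operators in dimension two, J. Funct. Anal. 284 (2023), 109816.

\bibitem{Mal} B. Malgrange, Int\'egrales asymptotiques et monodromie, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 405--430.

\bibitem{MY} H. Mizutani and X. Yao, Kato smoothing, Strichartz and uniform Sobolev estimates for fractional operators with sharp Hardy potentials, Comm. Math. Phys. 388 (2021), 581--623.

\bibitem{MS} J. M\"uller and A. Strohmaier, The theory of Hahn-meromorphic functions, a holomorphic Fredholm theorem, and its applications, Anal. PDE 7 (2014), 745--770.

\bibitem{MM} M. Murata, Asymptotic expansions in time for solutions of Schr\"odinger-type equations, J. Funct. Anal. 49 (1982), 10--56.

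\bibitem{Pau} B. Pausader, Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case, Dyn. Partial Differ. Equ. 4 (2007), 197--225.

\bibitem{RSch} I. Rodnianski and W. Schlag, Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials, Invent. Math. 155 (2004), 451--513.

\bibitem{Saito} M. Saito, On real log canonical thresholds, arXiv:0707.2308.

\bibitem{Simon} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, J. Funct. Anal. 28 (1978), 377--385.

\bibitem{SWY} A. Soffer, Z. Wu and X. Yao, Decay estimates for bi-Schr\"odinger operators in dimension one, Ann. Henri Poincar\'e 23 (2022), 2683--2744.

\bibitem{Vai} B. R. Vainberg, On the short wave asymptotic behaviour of solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions of non-stationary problems, Russian Math. Surveys 30 (1975), no. 2, 1--58.

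\bibitem{WY} Z. Wan and X. Yao, The $L^p$-boundedness of wave operators for nonhomogeneous fourth-order Schr\"odinger operators in high dimensions, arXiv:2504.05635.

\end{thebibliography}

\end{document}
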